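# Statistically induced breakdown of full many-body localization at arbitrary disorder in the one-dimensional anyon-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of short chains indicate that fractional statistics shifts the critical disorder for many-body localization (MBL) by a finite amount. Here we prove that, for localization of all states, the effect is unbounded. For every nonzero statistical angle, every on-site interaction and every bounded potential, the anyon-Hubbard chain has states that carry a density pattern across an arbitrarily long segment with fidelity close to one. At any fixed filling, a phase imprinted on one site can be read out at a distance growing as a power of the chain length $L$. Full MBL is therefore absent at every disorder strength. Without on-site interaction, bosons in a random potential signal only over a distance of order $\ln L$, so the transition occurs exactly at zero angle. With any interaction, bosons signal over at most three sites in the time the anyons need. The mechanism is a statistical charging energy that grows with the local filling.

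## I. Introduction

Many-body localization (MBL) is the persistence of Anderson localization in the presence of interactions. In its full form, it involves all states and is described by quasilocal integrals of motion [1,2]. These confine the influence of a local perturbation to a logarithmic light cone [3,4]. Full MBL has been established for strongly disordered spin chains under an assumption on level statistics [4,5], and without that assumption for certain weak-link chains [4].

Fractional statistics provides an interaction of a different kind. One-dimensional lattice anyons are equivalent to bosons whose tunneling phase depends on the occupation, with a statistical angle $\theta$ that interpolates between bosons ($\theta=0$) and pseudofermions ($\theta=\pi$) [6]. This anyon-Hubbard model has been realized with ultracold atoms [7].

Its localization properties were studied by Zhang *et al.* [8], who diagonalized half-filled chains of up to 12 sites. They found that $\theta$ alone can drive a localization-delocalization transition. Their critical disorder, in units of the tunneling, changes non-monotonically from about $5.4$ at $\theta=0$ to about $7.3$ at $\theta=\pi$. Recently, Agirre, Eckardt and Grass [9] considered a quasiperiodic potential without on-site interaction, and found by finite-size scaling that the crossover moves to stronger potentials as $\theta$ increases. Both results are numerical and describe a finite shift. To our knowledge, statistically induced delocalization has not been proved in the thermodynamic limit.

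In this paper, we prove it for every $\theta\neq0$ and every disorder strength. We first show that a densely occupied segment contains a subspace that evolves as a disorder-free spin chain, whatever the potential (Theorem 1). We then deduce that signals travel a distance growing as a power of the system size at any fixed filling, and we prove contrasting bounds for bosons (Theorem 2). The transmitting states are specially prepared. Our results thus settle the question of full MBL for anyons, but they do not locate the threshold for typical states.

Large occupations are known to accelerate signals in bosonic models with specially designed Hamiltonians [10,11], and rare regions have been argued to destabilize localization [12]. Here the Hamiltonian is given and static, and only the initial state is chosen. The proof uses the removal of the statistical phase from a single dimer [13] and the couplings that give perfect state transfer [14,15].

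Section II defines the model and reduces a dense segment to a rotor chain. Section III treats the quench dynamics, the entanglement, the bosonic limit and the transition. Section IV describes a measurement protocol, and Sec. V discusses the scope of the results.

## II. Model and methods

### A. Hamiltonian and localization criterion

After the fractional Jordan-Wigner transformation [6,8], the open anyon-Hubbard chain is

$$
H=-J\sum_{j=1}^{L-1}\left(b_j^\dagger b_{j+1}e^{i\theta n_j}+\mathrm{H.c.}\right)+\sum_{j=1}^{L}\left[\frac U2 n_j(n_j-1)+h_jn_j\right],\tag{1}
$$

with boson operators $b_j$ and $n_j=b_j^\dagger b_j$. We set $J=\hbar=1$ and take $0\le\theta<2\pi$. Unless stated otherwise, the potential is arbitrary with $|h_j|\le W$. Our observables are functions of the $n_j$, which are the same operators for anyons and bosons.

Let $\Pi_y=(-1)^{n_y+n_{y+1}}$. The effect on this parity of a phase imprinted at site $x$ is measured by

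$$
\mathcal C_{xy}(t)=\max_{|\varphi|\le\pi}\left\|\left[\Pi_y(t),e^{i\varphi n_x}\right]\right\|,\tag{2}
$$

where the norm is taken in the $N$-particle sector. The *signal range* $d(t)$ is the largest $|x-y|$ with $\mathcal C_{xy}(t)\ge1$, or zero if there is none.

We take the following as a necessary condition for *full MBL*. There are a constant $a$ and a function $f$ decaying faster than every power such that, for all $L,x,y,t$,

$$
\mathbb E\,\mathcal C_{xy}(t)\le\left[N(1+|t|)\right]^{a}f(|x-y|).\tag{3}
$$

Here $\mathbb E$ is the disorder average. In spin chains, quasilocal integrals of motion imply such a bound even without the factor $N^a$ [3,4]. We include this factor to allow for unbounded occupations.

Below, $C$ and $c$ are positive constants that may change from line to line. Unless indicated, they depend only on $\theta$, $U$, an accuracy $\varepsilon$ and a background density $\rho$. The symbol $O(\cdot)$ refers to the operator norm.

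### B. Reduction to a rotor chain

Consider a segment $\Lambda$ of $\ell=2m$ sites, relabeled $1,\dots,\ell$, and group it into dimers $\{2a-1,2a\}$. Both sites of dimer $a$ are assigned an integer reference filling $\nu_a=\bar n w_a^2$, where $\lambda\le w_a\le1$. The excess particle number of the dimer is $M_a=n_{2a-1}+n_{2a}-2\nu_a$.

Let $H_\Lambda$ contain the terms of Eq. (1) inside $\Lambda$, and define

$$
G=\exp\left[\frac{i\theta}{2}\sum_{a=1}^m n_{2a}(n_{2a}-1)+i\sum_{j=1}^{\ell}\alpha_jn_j\right].\tag{4}
$$

Comparing phases between Fock states shows that the tunneling part of $G^\dagger H_\Lambda G$ is exactly

$$
-\sum_{a=1}^{m}e^{i(k_a+\theta M_a)}b_{2a-1}^\dagger b_{2a}-\sum_{a=1}^{m-1}e^{i\kappa_a}b_{2a}^\dagger b_{2a+1}+\mathrm{H.c.},\tag{5}
$$

with $k_a=\theta(2\nu_a-1)+\alpha_{2a}-\alpha_{2a-1}$ and $\kappa_a=\alpha_{2a+1}-\alpha_{2a}$. The phases $k_a$ and $\kappa_a$ can be chosen freely through the $\alpha_j$. Increasing $k_1$ by $\theta$ corresponds to $G\to e^{-i\theta n_1}G$.

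For an integer $D\ge4$, let $F(u)=D^{-1/2}\cos(\pi u/2D)$ for integers $|u|\le D$, and $F(u)=0$ otherwise. Then

$$
\sum_{u\ \mathrm{even}}F(u)^2=\sum_{u\ \mathrm{odd}}F(u)^2=\frac12,\qquad \|F(\cdot\pm1)-F\|\le\frac2D.\tag{6}
$$

The second estimate follows from $\|F(\cdot\pm1)-F\|^2=2-2\cos(\pi/2D)$.

Let $|\mathbf M\rangle$, $\mathbf M\in\mathbb Z^m$, be the basis of a rotor chain, and let the unitary $s_a$ lower $M_a$ by one. For $\max_a|M_a|\le2D+1$, we embed these states isometrically in the Fock space of $\Lambda$ by

$$
\Omega|\mathbf M\rangle=\bigotimes_{a=1}^m\sum_uF(u)\,|\nu_a+u,\ \nu_a+M_a-u\rangle.\tag{7}
$$

The rotor Hamiltonian is

$$
K=\sum_{a=1}^mw_a^2\left[-2\cos(k_a+\theta M_a)+UM_a\right]-\sum_{a=1}^{m-1}w_aw_{a+1}\left(e^{i\kappa_a}s_a^\dagger s_{a+1}+\mathrm{H.c.}\right).\tag{8}
$$

**Lemma 1.** *Let $D\ge1/\lambda$ and $\lambda^2\bar n\ge10D$. There is a real number $E_0$ such that every unit vector $\zeta$ supported on $\max_a|M_a|\le2D$ satisfies*

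$$
\left\|(G^\dagger H_\Lambda G-E_0)\Omega\zeta-\bar n\,\Omega K\zeta\right\|\le C\ell\left[\frac{\bar n}{D}+(1+W)D^2\right].\tag{9}
$$

*Proof.* On the support of $\Omega\zeta$, each occupation differs from its reference value by $\delta n_j$ with $|\delta n_j|\le3D$. The diagonal terms of $H_\Lambda$ equal

$$
E_0+U\sum_a\nu_aM_a+\sum_j\left[\frac U2\delta n_j(\delta n_j-1)+h_j\delta n_j\right],
$$

where $E_0$ is their value at the reference filling. The last sum is at most $C\ell(1+W)D^2$ in absolute value.

On a bond with reference fillings $\nu$ and $\nu'$, the tunneling amplitude differs from $\sqrt{\nu\nu'}$ by at most $C\sqrt{\nu\nu'}(D/\nu+D/\nu')\le CD/\lambda\le CD^2$. With this error, each tunneling operator becomes $\sqrt{\nu\nu'}$ times a shift of the occupations.

A shift inside a dimer preserves $\mathbf M$ and translates one function $F$ in Eq. (7). A shift between dimers acts as $s_a^\dagger s_{a+1}$, or its adjoint, and also translates one function $F$. By Eq. (6), dropping each translation costs at most $2\bar n/D$. Summing over the bonds proves the lemma. ∎

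The cosine in Eq. (8) is a *statistical charging energy* of order $\nu_a$ in the original units. It is constant for bosons. The potential appears only in the error term.

### C. Control of the time evolution

Let $\chi$ be a state of the sites outside $\Lambda$ with a definite particle number and $\langle n_j\rangle\le\rho$ for all $j$. Let $\chi(t)$ be its evolution under the terms of $H$ supported outside $\Lambda$.

**Lemma 2.** *Assume the hypotheses of Lemma 1. Let $K_{\rm eff}$ be a Hermitian matrix. Let $\Phi_0$ and $\Phi$ map its space to rotor vectors supported on $\max_a|M_a|\le2D$, with $\Phi_0$ an isometry and*

$$
\|\Phi-\Phi_0\|\le\delta_0\le1,\qquad\|K\Phi-\Phi K_{\rm eff}\|\le\delta_1.
$$

*Then, for every unit vector $\zeta$ and $t=\tau/\bar n\in[0,1]$,*

$$
\begin{aligned}
&\left\|e^{-iHt}\left(G\Omega\Phi_0\zeta\otimes\chi\right)-e^{-iE_0t}\,G\Omega\Phi_0e^{-iK_{\rm eff}\tau}\zeta\otimes\chi(t)\right\|\\
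&\qquad\le2\delta_0+\tau\delta_1+C\tau\left[\frac\ell D+\frac{(1+W)\ell D^2}{\bar n}+\frac1{\sqrt{\bar n}}\right].
\end{aligned}\tag{10}
$$

*Proof.* In the state $\chi(t)$, the Cauchy-Schwarz inequality gives $|\partial_t\langle n_j\rangle|\le2\sum_\pm\sqrt{\langle n_j\rangle\langle n_{j\pm1}\rangle}$, as for bosons [16]. Hence $\langle n_j\rangle\le\rho e^{4t}$.

Now consider $e^{-iE_0t}G\Omega\Phi e^{-iK_{\rm eff}\tau}\zeta\otimes\chi(t)$. It has at most $2\bar n$ particles on each site of $\Lambda$, so the bonds joining $\Lambda$ to the outside map it to a vector of norm at most $C\sqrt{\bar n}$. It therefore solves the Schrödinger equation up to a residual bounded by $C\sqrt{\bar n}+\bar n\delta_1$ plus twice the right-hand side of Eq. (9). We integrate this residual in time. Replacing $\Phi$ by $\Phi_0$ at the initial and final times adds $2\delta_0$. ∎

We will take $1/\lambda$ to be an integer and use Lemma 2 for $\tau\le T$, where $T\ge\lambda^{-2}$. Set $D=\lceil C_1\ell T\rceil$, and let $\bar n$ be the smallest multiple of $\lambda^{-2}$ exceeding $C_1(1+W)\ell TD^2$. For a large constant $C_1$, the hypotheses of Lemma 1 hold and the last term of Eq. (10) is at most $\varepsilon/2$. Moreover,

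$$
\bar n\le C(1+W)(\ell T)^3,\qquad T/\bar n\le\ell^{-3}T^{-2}.\tag{11}
$$

## III. Breakdown of many-body localization

### A. Quench dynamics

We take $m=2R-1$ dimers, so that $\ell=4R-2$, and use the $R$ odd-numbered dimers as registers. Their particle numbers are $N_r=n_{4r-3}+n_{4r-2}$. Define

$$
(p,q)=\begin{cases}(66,45),&\theta\ne\pi,\\(6,5),&\theta=\pi.\end{cases}
$$

**Theorem 1.** *Fix $0<\theta<2\pi$, $U\in\mathbb R$, $\rho>0$ and $0<\varepsilon<1$. For every $R\ge2$ and $W\ge0$, there are a time $t_*\le R^{-q}$ and states $\psi_\sigma$ of the segment, labeled by $\sigma\in\{0,1\}^R$. Each has a definite particle number, at most $C(1+W)R^p$ particles on any site, and $N_r\equiv\sigma_r\pmod 2$. The following statements hold for every chain containing the segment, every potential bounded by $W$, and every state $\chi$ as in Sec. II C.*

*(i) Starting from $\psi_\sigma\otimes\chi$, with probability at least $1-\varepsilon$ one finds $N_r\equiv\sigma_{R+1-r}\pmod2$ for all $r$ at time $t_*$. For $\theta\neq\pi$, the numbers $N_r$ themselves are mirrored.*

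*(ii) Starting from $e^{-i\theta n_1}\psi_0\otimes\chi$, with probability at least $1-\varepsilon$ one finds $N_R$ odd at time $t_*$.*

The states and the time do not depend on the realization of the potential. We prove (i) separately for $\theta\ne\pi$ and $\theta=\pi$, and then deduce (ii).

#### 1. Anyons with $\theta\ne\pi$

The charging energy will restrict each register to two states, provided that the registers are weakly coupled. This cannot be achieved with a direct link, because $w_aw_{a+1}$ is never smaller than both $w_a^2$ and $w_{a+1}^2$. We instead use the even dimers as couplers, tuned so that two virtual tunneling paths nearly cancel.

Choose all $\kappa_a=0$ and

$$
w_{2r-1}=\lambda,\quad k_{2r-1}=-\frac\theta2,\qquad w_{2r}=1,\quad k_{2r}=\omega\left(\frac\pi2+\eta_r\right).
$$

The sign $\omega=\pm1$ is fixed by $\omega U\sin\theta\ge0$. The parameters are small and obey $\lambda\le\eta_r$ and $R\lambda\le1$, as verified below. Write $Q_r=M_{2r-1}$ and $Y_r=s_{2r-1}+s_{2r+1}$.

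The term $U\lambda^2\sum_aM_a$ is conserved by $K$ and by all the maps used below. It and additive constants only contribute phases, so we absorb them into $K_{\rm eff}$ and do not display them. Equation (8) becomes

$$
K=\sum_{r=1}^{R-1}A_r+\lambda^2\mathcal V,\qquad A_r=E_r(M_{2r})-\lambda\left(s_{2r}^\dagger Y_r+s_{2r}Y_r^\dagger\right),\tag{12}
$$

where $\mathcal V=\sum_{r=1}^RV(Q_r)$ and

$$
\begin{aligned}
V(Q)&=2\cos\frac\theta2-2\cos\left[\theta\left(Q-\tfrac12\right)\right],\\
E_r(M)&=2\omega\cos\eta_r\sin\theta M+U(1-\lambda^2)M-2\sin\eta_r\,(1-\cos\theta M).
\end{aligned}\tag{13}
$$

*Step 1: energy denominators.* We have $E_r(\pm1)=\pm\Delta-\Delta'$, with $\Delta'=2\sin\eta_r(1-\cos\theta)$. The choice of $\omega$ ensures $|\Delta|\ge|\sin\theta|$ for small $\eta_r$. Hence $|E_r(\pm1)|\ge c$, and

$$
g_r:=\frac1{E_r(1)}+\frac1{E_r(-1)}=\frac{2\Delta'}{\Delta^2-\Delta'^2}\tag{14}
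$$

lies between $c\eta_r$ and $C\eta_r$. By continuity, every sufficiently small positive value of $g_r$ is attained.

We also have $|E_r(\pm2)|\ge c\eta_r$. If $\omega\sin2\theta+U\ne0$, these energies stay away from zero. Otherwise they equal $-4\eta_r\sin^2\theta+O(\eta_r^2)$.

*Step 2: elimination of the couplers.* All the operators $Y_r$ and $Y_r^\dagger$ commute. Put $Y_r^+=Y_r$ and $Y_r^-=Y_r^\dagger$, and define

$$
\Gamma_r=|0\rangle+\sum_\pm\left[\frac{\lambda Y_r^\pm}{E_r(\pm1)}\,|{\pm1}\rangle+\frac{\lambda^2(Y_r^\pm)^2}{E_r(\pm1)E_r(\pm2)}\,|{\pm2}\rangle\right].\tag{15}
$$

The kets refer to coupler $2r$, and the coefficients act on the registers. By Step 1, $\Gamma_r=|0\rangle+O(\lambda)$.

In $A_r\Gamma_r$, the component along $|0\rangle$ is $-\lambda^2g_rY_r^\dagger Y_r$. The components along $|{\pm2}\rangle$ vanish, and those along $|{\pm1}\rangle$ and $|{\pm3}\rangle$ are $O(\lambda^3/\eta_r)$. Thus

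$$
A_r\Gamma_r=-\lambda^2g_r\Gamma_rY_r^\dagger Y_r+O(\lambda^3/\eta_r).
$$

Let $\Phi_1=\Gamma_1\cdots\Gamma_{R-1}$. Its norm is at most $(1+C\lambda)^R\le C$. The operator $V(Q_r)$ commutes with every factor except $\Gamma_{r-1}$ and $\Gamma_r$, so $\mathcal V\Phi_1-\Phi_1\mathcal V=O(R\lambda)$. Dropping the constant in $Y_r^\dagger Y_r$, we obtain

$$
K\Phi_1=\lambda^2\Phi_1(\mathcal V+\mathcal T)+O\!\left(\frac{R\lambda^3}{\min_r\eta_r}\right),\qquad\mathcal T=-\sum_{r=1}^{R-1}g_r\left(s_{2r-1}^\dagger s_{2r+1}+\mathrm{H.c.}\right).\tag{16}
$$

*Step 3: statistical blockade.* Equation (13) gives

$$
V(0)=V(1)=0,\qquad V(-1)=V(2)=4\sin\theta\sin\frac\theta2\ne0.
$$

Let $P$ project onto the configurations with all $Q_r\in\{0,1\}$. Then $\mathcal VP=0$. On every configuration reached by $(1-P)\mathcal TP$, the operator $\mathcal V$ equals $V(2)$ or $2V(2)$. We can therefore define

$$
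\Phi_2=P-\mathcal V^{-1}(1-P)\mathcal TP.
$$

If all $g_r\le g$ and $Rg\le1$, then $\|\mathcal T\|\le2Rg$, and

$$
\Phi_2=P+O(Rg),\qquad(\mathcal V+\mathcal T)\Phi_2=\Phi_2P\mathcal TP+O(R^2g^2).\tag{17}
$$

*Step 4: mirror transfer.* The operator $P\mathcal TP$ is an XX spin chain and hence a model of free fermions. Following Refs. [14,15], choose

$$
g_r=\frac gR\sqrt{r(R-r)}\ \ge\ \frac{g}{\sqrt{2R}}.
$$

The one-particle Hamiltonian is then $-(2g/R)S^x$ for a spin of size $(R-1)/2$. With $K_{\rm eff}=\lambda^2P\mathcal TP$, this spin rotates by $\pi$ in the time

$$
T=\frac{\pi R}{2g\lambda^2}.
$$

The rotation sends orbital $r$ to orbital $R+1-r$. It therefore sends each configuration to its mirror image, up to a phase.

*Step 5: choice of parameters.* Let $\Phi=\Phi_1\Phi_2$, and let $\Phi_0|\sigma\rangle$ be the rotor state with $Q_r=\sigma_r$ and all $M_{2r}=0$. Both maps have range in $\max_a|M_a|\le6$. Equations (16) and (17) give

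$$
\delta_0\le CR(\lambda+g),\qquad T\delta_1\le C\left(\frac{R^{5/2}\lambda}{g^2}+R^3g\right).\tag{18}
$$

Take $g=c_1R^{-3}$ and $1/\lambda=\lceil R^{17/2}/c_2\rceil$. Choose first $c_1$ and then $c_2$ small, independently of $R$. All the smallness conditions above then hold, and $2\delta_0+T\delta_1\le\varepsilon/2$.

We have $R^{21}\le T\le CR^{21}$. By Eq. (11), $\bar n\le C(1+W)R^{66}$ and $t_*=T/\bar n\le R^{-45}$. Lemma 2 now proves (i) for the states $\psi_\sigma=G\Omega\Phi_0|\sigma\rangle$.

#### 2. Pseudofermions

At $\theta=\pi$ we use a uniform filling, $\lambda=w_a=1$. Define $c_j=\sqrt{j(\ell-j)}/\ell$, and choose phases with $\cos k_a=c_{2a-1}$ and $\cos\kappa_a=c_{2a}$.

Given $\sigma$, put $\bar\sigma_{2r-1}=\sigma_r$ and $\bar\sigma_{2r}=0$. Label the rotor states having this total charge by integers $u_1,\dots,u_{m-1}$, through

$$
M_a=\bar\sigma_a+u_a-u_{a-1},\qquad u_0=u_m=0.
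$$

The operator $s_a^\dagger s_{a+1}$ raises $u_a$ by one. We embed $m-1$ qubits by

$$
\Phi|z\rangle=\Phi_0|z\rangle=\bigotimes_{a=1}^{m-1}\ \sqrt2\sum_{u\equiv z_a\ (\mathrm{mod}\ 2)}F(u)\,|u_a=u\rangle.\tag{19}
$$

By Eq. (6), this is an isometry, and a unit shift of $u_a$ acts as the Pauli matrix $X_a$ up to $O(1/D)$. The parity $(-1)^{u_a}$ acts exactly as $Z_a$. Lemma 2 therefore applies with $\delta_0=0$, $\delta_1\le C\ell/D$ and, up to a constant,

$$
K_{\rm eff}=-2\sum_{j=1}^{\ell-1}c_jO_j,\qquad O_{2a}=X_a,\qquad O_{2a-1}=(-1)^{\bar\sigma_a}Z_{a-1}Z_a,\tag{20}
$$

where $Z_0=Z_m=1$. The operator $O_{2a-1}$ represents the dimer parity $(-1)^{M_a}$.

The $O_j$ square to one, neighboring ones anticommute, and the others commute. The Majorana bilinears $i\gamma_j\gamma_{j+1}$ obey these relations and no further ones, since their $2^{\ell-1}$ ordered monomials are linearly independent. Any identity for the bilinears thus holds for the $O_j$.

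In the Majorana representation,

$$
\partial_\tau\gamma_j=4\left(c_{j-1}\gamma_{j-1}-c_j\gamma_{j+1}\right).
$$

The matrix on the right is $-(8i/\ell)S^y$ for a spin of size $(\ell-1)/2$. At $T=\pi\ell/8$ it has generated a rotation by $\pi$, so $\gamma_j(T)=\pm(-1)^j\gamma_{\ell+1-j}$ with a common overall sign. Hence

$$
O_j(T)=O_{\ell-j}.\tag{21}
$$

Take $\psi_\sigma=G\Omega\Phi_0|z=0\rangle$. Its dimer parities are $(-1)^{\bar\sigma_a}$, and Eq. (21) mirrors them. For large $C_1$ we have $T\delta_1\le\varepsilon/2$. Equation (11) gives $\bar n\le C(1+W)R^6$ and $t_*=T/\bar n\le R^{-5}$, which proves (i).

#### 3. Response to a phase imprint

The imprint $e^{-i\theta n_1}$ replaces $G$ by the gauge transformation with $k_1\to k_1+\theta$. By Eq. (8), the new rotor Hamiltonian is $s_1Ks_1^\dagger$ plus a constant. Lemma 2 applies to it with the maps $s_1\Phi_0$ and $s_1\Phi$, and with the same errors.

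In both constructions, the initial rotor vector for $\sigma=0$ is $s_1$ applied to the one for $\sigma=(1,0,\dots,0)$. The latter evolves into a vector with $N_R$ odd, and $s_1$ does not change $N_R$. This proves (ii) and completes the proof of Theorem 1. ∎

For $\theta\ne\pi$ and even $R$, the theorem describes particle transport. An alternating pattern $\sigma$ has its imbalance reversed, and a domain-wall pattern sends $R/2$ anyons across the middle of the segment.

### B. Half-chain entanglement

The same states generate entanglement proportional to the length of the segment.

**Corollary.** *Let $\theta\ne0,\pi$ and $\varepsilon\le1/4$, and let $R\ge4$ be even. Take $\sigma=(1,0,1,0,\dots)$ and a Fock state $\chi$. The entanglement entropy across the bond $(2R-2,2R-1)$ is zero initially and at least $\frac14(R-4)\ln2$ at time $t_*/2$.*

*Proof.* The initial state is a product over dimers. In the XX chain, its one-body correlation matrix is $(1+\Sigma)/2$ with $\Sigma\propto e^{i\pi S^z}$. At time $T/2$, the matrix $\Sigma$ has rotated into a multiple of $e^{\pm i\pi S^y}$, which is antidiagonal. The left half is then maximally mixed, as found in Ref. [17].

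The embedding $G\Omega\Phi_0$ is a product of local isometries, and $\chi(t)$ factorizes between the two sides. The approximate state in Lemma 2 therefore has $\mathcal D=2^{R/2}$ equal Schmidt weights. The exact state is within $\varepsilon$ of it, so its $\mathcal D/4$ largest weights sum to at most $1/4+\varepsilon\le1/2$. Each remaining weight is at most $4/\mathcal D$. The entropy is thus at least $\frac12\ln(\mathcal D/4)$. ∎

### C. Localization in the bosonic limit

To show that the effect is due to statistics, we need upper bounds at $\theta=0$. Part (a) below is a standard consequence of one-particle localization. Part (b) is a version, for fixed particle number, of the square-root velocity bound of Wang and Hazzard [18].

**Proposition.** *Let $\theta=0$.*

*(a) Let $U=0$, and let the $h_j$ be independent and uniform on $[-W,W]$ with $W>0$. There are $C$ and $\xi$, depending only on $W$, such that*

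$$
\mathbb E\sup_t\mathcal C_{xy}(t)\le CNe^{-|x-y|/\xi}.\tag{22}
$$

*(b) For any $U$ and any potential, with $v=12\sqrt{(1+|U|)N}$,*

$$
\mathcal C_{xy}(t)\le2\pi\sqrt N\sum_{k\ge|x-y|-1}\frac{(v|t|)^k}{k!}.\tag{23}
$$

*Proof.* (a) Let $H_1$ be the one-particle Hamiltonian. The Kunz-Souillard theorem [19] gives $\mathbb E\sup_t|\langle y|e^{-iH_1t}|x\rangle|\le Ce^{-|x-y|/\xi}$, uniformly in $L$.

Both operators in Eq. (2) are $N$th tensor powers of one-particle unitaries. These are $1-2P_Y(t)$ and $1+(e^{i\varphi}-1)P_x$, where $P_Y$ and $P_x$ project onto the sites $Y=\{y,y+1\}$ and $x$. Telescoping the tensor products gives

$$
\mathcal C_{xy}(t)\le4N\|[P_Y(t),P_x]\|\le8N\sum_{y'\in Y}|\langle y'|e^{-iH_1t}|x\rangle|,
$$

which proves Eq. (22).

(b) We work on the space of at most $N$ particles, where $\|b_j\|\le\sqrt N$. Put $\beta_j=\|[b_j(t),\Pi_y]\|$ and $\beta_j'=\|[n_j(t),\Pi_y]\|$. The equations of motion are

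$$
\dot b_j=i(b_{j-1}+b_{j+1})-i(h_j+Un_j)b_j,\qquad\dot n_j=i\sum_\pm\left(b_j^\dagger b_{j\pm1}-\mathrm{H.c.}\right).
$$

Take their commutators with $\Pi_y$. The term $-i(h_j+Un_j)[b_j,\Pi_y]$ generates multiplication by a unitary and does not change the norm. For $t\ge0$, it follows that

$$
\begin{aligned}
\beta_j(t)&\le\beta_j(0)+\int_0^t\left(\beta_{j-1}+\beta_{j+1}+|U|\sqrt N\beta_j'\right)dt',\\
\beta_j'(t)&\le2\sqrt N\int_0^t\left(\beta_{j-1}+2\beta_j+\beta_{j+1}\right)dt'.
\end{aligned}
$$

The combination $B_j=\beta_j+\sqrt{1+|U|}\,\beta_j'$ thus satisfies

$$
B_j(t)\le B_j(0)+\frac v3\int_0^t(B_{j-1}+B_j+B_{j+1})\,dt'.
$$

Initially $B_j\le2\sqrt N$ on $Y$, and $B_j=0$ elsewhere. Iteration gives $B_x(t)\le2\sqrt N\sum_{k\ge|x-y|-1}(vt)^k/k!$, and the same bound holds for negative times. Finally, $\mathcal C_{xy}(t)\le\pi\beta_x'(-t)$. ∎

### D. Statistically induced localization-delocalization transition

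We can now compare anyons and bosons in the thermodynamic limit.

**Theorem 2.** *Fix $W>0$, $U\in\mathbb R$ and a filling $\rho_0>0$. Let $N=\lfloor\rho_0L\rfloor$, with $L$ sufficiently large.*

*(a) For every $0<\theta<2\pi$, there is a time $t_L=O(L^{-q/(p+1)})$ such that every potential bounded by $W$ gives*

$$
d(t_L)\ge c\left(\frac{N}{1+W}\right)^{1/(p+1)},\tag{24}
$$

*where $c$ depends only on $\theta$, $U$ and $\rho_0$. Condition (3) for full MBL fails for every $W$.*

*(b) For $\theta=0$, with the same $U$ and the same potential, $d(t)\le3$ for all $|t|\le t_L$.*

*(c) For $\theta=U=0$ and independent $h_j$ uniform on $[-W,W]$, condition (3) holds, and $\sup_td(t)\le3\xi\ln L$ with probability $1-O(1/L)$.*

*Proof.* (a) Apply Theorem 1 with $\varepsilon=1/4$ and $\rho=\lceil2\rho_0\rceil$. Choose the largest $R$ with $4C(1+W)R^{p+1}\le N$. The segment then holds at most $N$ particles and, for large $L$, covers at most half of the chain. Put the remaining particles in a Fock state $\chi$ with at most $\rho$ per site.

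Set $x=1$, $y=4R-3$ and $t_L=t_*$. The expectation of $\Pi_y(t_L)$ is at least $1/2$ in $\psi_0\otimes\chi$ and at most $-1/2$ after the imprint. Hence $\mathcal C_{xy}(t_L)\ge1$, which gives Eq. (24).

The choices of $x$, $y$ and $t_L$ do not depend on the potential. Condition (3) would therefore imply $1\le(2N)^af(4R-4)$. The right-hand side tends to zero, because $R$ grows as a power of $N$.

(b) Let $\mu=q/(p+1)-1/2$, which equals $23/134$ or $3/14$. Then $vt_L=O(L^{-\mu})$. For $|x-y|\ge4$, Eq. (23) gives $\mathcal C_{xy}(t)=O(L^{1/2-3\mu})$. This tends to zero, since $3\mu>1/2$ in both cases.

(c) Equation (22) implies condition (3). By Markov's inequality and a union bound, the probability that the range ever exceeds $d_0$ is at most $CNLe^{-d_0/\xi}$. Take $d_0=3\xi\ln L$. ∎

At $U=0$, the critical disorder for full MBL is thus zero for bosons and infinite for every $\theta\ne0$. The transition lies exactly at $\theta=0$, where the signal range changes from at most logarithmic to at least a power of $L$.

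Parts (a) and (b) require no assumption on the distribution of the potential. They cover the interacting half-filled chain of Ref. [8] and the quasiperiodic chain of Ref. [9]. The effect is also not tied to a particular energy density. If $R$ is a smaller power of $L$, the particle number and the energy of the segment are $o(L)$, and both densities are set by $\chi$.

## IV. Proposal for experimental observation

Theorem 1 translates into a protocol with a static Hamiltonian. One prepares $\psi_0$, either imprints the phase $e^{-i\theta n_1}$ or leaves the state unchanged, and measures the parity of the last two sites at time $t_*$. The outcome reveals the choice made at the first site. No knowledge of the disorder realization is needed.

The smallest instance is a six-site chain at $\theta=\pi$ with uniform filling $\bar n$, for which $t_*=3\pi/(4\bar nJ)$. The fillings required by our estimates are far beyond present experiments. These estimates are only sufficient conditions, and we have not determined how small $\bar n$ can be in practice.

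## V. Discussion and conclusion

Three limitations should be kept in mind. First, the transmitting states contain a dense segment and are atypical at half filling. Averages over eigenstates, such as those computed in Refs. [8,9], may still display localization. We neither prove nor disprove the non-monotonic dependence on $\theta$ reported for such averages.

Second, unbounded site occupation is essential, as it is part of the model in Eq. (1). With a fixed cutoff on the occupation, our construction gives only a finite signal range. The exponents $1/67$ and $1/7$ in Eq. (24) have not been optimized, and the constants deteriorate as $\theta$ approaches $0$, $2\pi$ or the separately treated point $\pi$.

Third, for $U\ne0$ the comparison with bosons holds up to the transfer time $t_L$. We make no claim about the localization of interacting bosons at later times.

In summary, fractional statistics produces a charging energy proportional to the local filling, which can dominate any bounded potential. A dense segment then transports parity, and for $\theta\ne\pi$ also particles and entanglement, as a disorder-free spin chain does. This rules out full MBL in the anyon-Hubbard chain at every nonzero statistical angle, interaction, filling and disorder strength. Without on-site interaction, it establishes a localization-delocalization transition induced by statistics alone.
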